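# Ordered Powers, $W_\infty$-Algebras, and the Classification of Their Orthogonal Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $s$-ordered powers of $qp$ are known to be Meixner polynomials in a single operator. We determine all the families of polynomials that can arise in this way. Let $h$ be a homogeneous polynomial in any number of positions and momenta, and fix any Gaussian rule of ordering. Suppose that every ordered power of $h$ is a polynomial in the first one. Then either these polynomials are powers or falling factorials, or $h$ has degree one, two or four. Degree one gives the Hermite polynomials, degree two the Laguerre and Meixner polynomials, and degree four the continuous dual Hahn polynomials. The Meixner case forces the ordering to be an $s$-ordering. The quartic case is realized by the squared total angular momentum of any number of particles. Under a nondegeneracy and a reality condition, every quartic solution comes from a Freudenthal triple system.

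## I. INTRODUCTION

The hypergeometric orthogonal polynomials enter quantum mechanics mainly as wave functions, matrix elements and coupling coefficients [1,2]. They also appear, for a purely algebraic reason, in the problem of operator ordering. Bender, Mead and Pinsky observed, and Koornwinder proved, that the Weyl-ordered products of $n$ positions and $n$ momenta are Meixner–Pollaczek polynomials in $(\hat q\hat p+\hat p\hat q)/2$ [3,4]. Verçin [5] treated all the $s$-orderings of Ref. [6] at once. He showed that the corresponding bases of the Cartan subalgebra of the $W_\infty$-algebra consist of Meixner polynomials and carry a representation of $su(1,1)$.

This result has been developed in several directions. Gnatowska and Strasburger obtained it for the number operator in $d$ degrees of freedom [7]. New proofs and off-diagonal versions are in Ref. [8], and a multivariate version is in Ref. [9]. Other ways of ordering the monomials $q^np^n$ were studied in Ref. [10]. More recently, orderings have been placed in the theory of short star-products, which attaches orthogonal polynomials to generalized Weyl algebras as well [11,12]. Within the ordinary Weyl algebra, these works start from prescribed quadratic generators. We know of no previous answer to the converse question: for which polynomials $h$ and which orderings does the phenomenon occur, and which orthogonal polynomials can it produce?

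Here we take up this question for homogeneous $h$ of arbitrary degree, in any number of degrees of freedom, and with the parameter $s$ replaced by an arbitrary symmetric matrix. Section II fixes the notation and states the classification. We first derive restrictions on the recursion coefficients, from divisibility by primes and from the finite dimension of phase space (section III). Secondly, we solve these restrictions and identify the polynomials (section IV). Thirdly, we study the quartic case, which lies beyond the $su(1,1)$ families of Refs. [3–8] (section V). We conclude with the questions that remain open.

## II. ORDERED PRODUCTS, ORDERED POWERS AND THEIR ABELIAN SUBALGEBRAS

Let $y=(q_1,\dots,q_d,p_1,\dots,p_d)$ and
$$
[\hat y_i,\hat y_j]=2cJ_{ij},\qquad c=\frac{i\hbar}{2},\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$
The $\hat y_i$ generate the Weyl algebra, which for $d=1$ is the $W_\infty$-algebra of Ref. [5]. In sections II–IV we use only that $c\neq0$.

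Let $\{f\}_0$ be the Weyl-ordered operator of $f\in\mathbf C[y]$. Every complex symmetric $2d\times2d$ matrix $K$ defines a *Gaussian ordering*
$$
\{f\}_K=\Big\{\exp\Big(-\tfrac12\sum K_{ij}\partial_i\partial_j\Big)f\Big\}_0 . \tag{1}
$$
For linear forms $z,z'$ we write $K(z,z')=\sum K_{ij}\,\partial_iz\,\partial_jz'$. The $s$-ordering is the case
$$
K(q_i,q_j)=K(p_i,p_j)=0,\qquad K(q_i,p_j)=-cs\,\delta_{ij}. \tag{2}
$$
With $B=K+cJ$, the standard multiplication rule is $\{f\}_K\{g\}_K=\{f\star g\}_K$, where
$$
f\star g=\sum_{k\ge0}\Pi_k(f,g),\qquad 
\Pi_k(f,g)=\frac1{k!}\sum B_{i_1j_1}\cdots B_{i_kj_k}\,(\partial_{i_1}\cdots\partial_{i_k}f)(\partial_{j_1}\cdots\partial_{j_k}g). \tag{3}
$$
All nondegenerate short star-products on $\mathbf C[y]$ have this form [11].

Let $h\ne0$ be homogeneous of degree $m\geq1$, and put $\hat h=\{h\}_K$. We call $(h,K)$ *admissible* if there are polynomials $P_n$ such that
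$$
\{h^n\}_K=P_n(\hat h),\qquad n=0,1,2,\dots \tag{4}
$$
Comparison of the terms of highest degree shows that $P_n$ is monic of degree $n$. Admissibility is therefore equivalent to $h\star h^n\in\mathbf C[h]$ for all $n$.

The term $\Pi_k(h,h^n)$ is homogeneous of degree $m(n+1)-2k$ and vanishes for $k>m$. For an admissible pair only $k=0,\ m/2,\ m$ can contribute, and
$$
\Pi_{m/2}(h,h^n)=a(n)h^n,\qquad \Pi_m(h,h^n)=h(B\partial)\,h^n=b(n)h^{n-1}, \tag{5}
$$
with $a=0$ for odd $m$. Evaluate these identities at a point where $h=1$. It follows that $a$ and $b$ are polynomials in $n$, with
$$
\deg a\le m/2,\qquad \deg b\le m,\qquad a(0)=b(0)=0 .
$$
We obtain the recursion relation
$$
xP_n(x)=P_{n+1}(x)+a(n)P_n(x)+b(n)P_{n-1}(x). \tag{6}
$$
The linear functional defined by $\tau(P_n)=\delta_{n0}$ satisfies
$$
\tau(P_nP_k)=(h^n\star h^k)(0)=\delta_{nk}\,b(1)\cdots b(n). \tag{7}
$$
Multiplying $h$ by a constant $\rho$ multiplies $a$ by $\rho$ and $b$ by $\rho^2$.

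Below, $He_n$ is the monic Hermite polynomial for the weight $e^{-x^2/2}$. The Laguerre, Meixner and continuous dual Hahn polynomials $L_n^{(\alpha)}$, $M_n$, $S_n$ are normalized as in Ref. [2], with complex parameters allowed. In particular,
$$
S_n(-u^2;\lambda_1,\lambda_2,\lambda_3)=(\lambda_1+\lambda_2)_n(\lambda_1+\lambda_3)_n\;
{}_3F_2\!\left({-n,\ \lambda_1+u,\ \lambda_1-u\atop \lambda_1+\lambda_2,\ \lambda_1+\lambda_3};1\right),
$$
which is a polynomial in $u^2$ and the $\lambda_j$.

**Theorem 1.** *Let $(h,K)$ be admissible. If $b\equiv0$, then $P_n(x)=\prod_{j=0}^{n-1}(x-j\alpha)$ for some $\alpha\in\mathbf C$. Otherwise $m\in\{1,2,4\}$, and after $h$ is multiplied by a nonzero constant, one of the following holds.*

*(a) $m=1$, $K(h,h)=1$, and $P_n=He_n$.*

*(b) $h=\frac12\sum_{\mu=1}^r z_\mu^2$ for independent linear forms with $K(z_\mu,z_\nu)=\delta_{\mu\nu}$, the matrix $([\hat z_\mu,\hat z_\nu])$ has square zero, and*
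$$
P_n(x)=(-1)^nn!\,L_n^{(r/2-1)}(x+r/2).
$$

*(c) $h=\sum_{j=1}^kq_j'p_j'$ for canonical pairs of complex linear forms, on which $K$ is the $s$-ordering (2) for some $s\neq\pm1$, and*
$$
P_n(x)=[c(s+1)]^n(k)_n\,M_n\!\left(\frac{x}{2c}-\frac{k(s+1)}2;\ k,\ \frac{s+1}{s-1}\right).
$$

*(d) $m=4$, and for some $\lambda_1,\lambda_2,\lambda_3\in\mathbf C$,*
$$
P_n(x)=(-1)^nS_n(x+\sigma;\lambda_1,\lambda_2,\lambda_3),\qquad \sigma=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3 .
$$

*All the pairs described in (a)–(c) are admissible, and (d) occurs.*

The polynomials of Ref. [5] are case (c) with $k=1$, where $\hat h=(\hat q\hat p+\hat p\hat q)/2+cs$. Those of Ref. [7] are case (c) with general $k$. For imaginary $s$ they are Meixner–Pollaczek polynomials. The formula in (a), and that in (b) for commuting $\hat z_\mu$, are classical facts about Wick powers. The new content of the theorem is that the list is exhaustive, together with case (d).

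## III. RESTRICTIONS ON THE RECURSION COEFFICIENTS

The second identity in (5) is a Bernstein–Sato identity with constant coefficients. For relative invariants of reductive prehomogeneous spaces, the $b$-function is known to have degree $\deg h$ [13]. We need this fact when there is no group. The proof uses divisibility of factorials by a large prime, a device also used in work on the image conjecture [14].

**Lemma 1.** *If $b\not\equiv0$, then $\deg b=m$.*

*Proof.* Suppose that $b$ has degree $e\le m-1$ and leading coefficient $\beta\ne0$. Choose a point $y_0$ with $h(y_0)=1$. Let $\mathcal O\subset\mathbf C$ be the ring generated by $1/\beta$, the coordinates of $y_0$, the entries of $B$ and the coefficients of $h$.

Only finitely many primes are invertible in $\mathcal O$. Indeed, the Nullstellensatz gives a homomorphism $\mathcal O\to\overline{\mathbf Q}$. Its image is integral over $\mathbf Z[1/n_0]$ for some $n_0$, so a prime invertible in $\mathcal O$ divides $n_0$. Fix a prime $\ell>m$ that is not invertible in $\mathcal O$.

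Iterating (5), we have for all integers $k\ge n$
$$
b_n(k):=b(k)b(k-1)\cdots b(k-n+1)=\big[h(B\partial)^nh^k\big](y_0). \tag{8}
$$
The operator $h(B\partial)^n$ is an $\mathcal O$-linear combination of derivatives $\partial^\mu$ with $|\mu|=mn$. Each $\partial^\mu$ maps $\mathcal O[y]$ into $\mu!\,\mathcal O[y]$. If $v_\ell$ denotes the exponent of $\ell$ in an integer, then
$$
v_\ell(\mu!)\ge\sum_i\Big\lfloor\frac{\mu_i}{\ell}\Big\rfloor\ge\frac{mn}{\ell}-2d,
\qquad w:=v_\ell\big((en)!\big)\le\frac{(m-1)n}{\ell-1}.
$$
Since $\ell>m$, we have $m/\ell>(m-1)/(\ell-1)$. For large $n$, all the values (8) therefore lie in $\ell^{w+1}\mathcal O$.

The finite difference of order $en$ of the polynomial $b_n$ equals $(en)!\,\beta^n$, and it is an integer combination of these values. Hence $(en)!\,\beta^n\in\ell^{w+1}\mathcal O$. Cancel $\ell^w$ and multiply by $\beta^{-n}$. We find that an integer prime to $\ell$ belongs to $\ell\mathcal O$. Thus $\ell$ is invertible in $\mathcal O$, a contradiction. ∎

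Define operators on $\mathbf C[x]$ by
$$
Xf=xf,\qquad NP_n=nP_n .
$$
The next relation resembles the ad-conditions of the bispectral problem [15]. No differential or difference equation is assumed here.

**Lemma 2.** *There are finitely many constants $\gamma_{ij}$, not all zero, such that*
$$
\sum_{i,j}\gamma_{ij}\,X^i\,\mathrm{ad}_X^{\,j}(N)=0. \tag{9}
$$

*Proof.* Let $E=\sum y_i\partial_i$. Since $\Pi_k$ lowers the total degree by $2k$, Eq. (3) gives
$$
E(f\star g)=Ef\star g+f\star Eg-2\sum B_{ij}\,\partial_if\star\partial_jg. \tag{10}
$$
Identify $x^k$ with the $k$-th $\star$-power of $h$. Then $P_n(x)$ is the ordinary power $h^n$, and $E$ restricts to $mN$ on $\mathbf C[x]$. Taking $f=x^k$ and $g=x^l$ in (10), we get a factorization
$$
N(x^{k+l})=\sum_{j=1}^{2d+2}U_{kj}\star V_{jl},
$$
in which $U_{kj}$ does not depend on $l$ and $V_{jl}$ does not depend on $k$.

The Weyl algebra is a Noetherian domain. It therefore has a skew field of fractions $\mathcal D$, which contains $\mathbf C(x)$. The $2d+2$ equations $\sum_{l=0}^{2d+2}V_{jl}\,\eta_l=0$ have $2d+3$ unknowns, so they have a nonzero solution in $\mathcal D$. For this solution,
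$$
\sum_lN(x^{k+l})\,\eta_l=0\qquad\text{for all }k\geq0 .
$$
Apply a left $\mathbf C(x)$-linear map $\mathcal D\to\mathbf C(x)$ that does not annihilate all the $\eta_l$, and clear denominators. We obtain polynomials $r_l$, not all zero, with $\sum_lr_l(X)NX^l=0$.

Right multiplication by $X$ is left multiplication by $X$ minus $\mathrm{ad}_X$. This invertible substitution turns the relation into (9). ∎

We shall use (9) in two different classical limits. Both are covered by the following lemma.

**Lemma 3.** *Let $\mathcal F$ be an algebra filtered by integer weights, whose associated graded algebra is a commutative domain. Suppose that $[\mathcal F_i,\mathcal F_j]\subset\mathcal F_{i+j-\epsilon}$ for a fixed $\epsilon>0$. Let $X,N\in\mathcal F$ have weights $w_X,w_N$ and algebraically independent leading symbols $\xi,\nu$. Let $\delta$ be the derivation of weight $w_X-\epsilon$ induced on symbols by $\mathrm{ad}_X$. If (9) holds and*
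$$
(\delta\nu)^2=F(\xi,\nu)
$$
*for a polynomial $F$, then $\deg_\nu F\le2$.*

*Proof.* The element $X^i\mathrm{ad}_X^{\,j}N$ has weight at most $iw_X+j(w_X-\epsilon)+w_N$, and its component of that weight is $\xi^i\delta^j\nu$. Among the terms of (9) with $\gamma_{ij}\neq0$, keep those for which this bound is largest. They give a nontrivial linear relation among the $\delta^j\nu$ over $\mathbf C(\xi)$.

Suppose that $e=\deg_\nu F\ge3$. Since $\delta\xi=0$, the derivation $\delta$ acts on the field $\mathbf C(\xi)(\nu,\delta\nu)$ as $\sqrt F\,d/d\nu$. Expand in Puiseux series at $\nu=\infty$. By induction, $\delta^j\nu$ has leading exponent exactly $1+j(e/2-1)$. These exponents are distinct, so the $\delta^j\nu$ are linearly independent over $\mathbf C(\xi)$, a contradiction. ∎

## IV. CONNECTIONS WITH THE HERMITE, LAGUERRE, MEIXNER AND CONTINUOUS DUAL HAHN POLYNOMIALS

We now prove Theorem 1.

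**The possible degrees.** Let $\mathcal R=\bigoplus_{k\in\mathbf Z}T^k\mathbf C[N]$, with $NT=T(N+1)$. Each element of $\mathcal R$ acts on the $P_n$ with $n$ large, by $T^kP_n=P_{n+k}$, and it is determined by this action. By (6), relation (9) therefore holds in $\mathcal R$ with
$$
X=T+a(N)+T^{-1}b(N).
$$
If $a\equiv b\equiv0$, then $P_n=x^n$. Otherwise give $N$ the weight $2$ and $T$ the weight $w=\max(2\deg a,\deg b)$. Commutators then lower the weight by $2$.

Let $\alpha$ be the coefficient of $n^{w/2}$ in $a$, taken to be zero for odd $w$. Let $\beta$ be the coefficient of $n^w$ in $b$. If $t$ is the symbol of $T$, then
$$
\xi=t+\alpha\nu^{w/2}+\beta\nu^wt^{-1},\qquad \delta\nu=-t+\beta\nu^wt^{-1},
$$
and hence
$$
(\delta\nu)^2=\xi^2-2\alpha\,\xi\,\nu^{w/2}+(\alpha^2-4\beta)\,\nu^w . \tag{11}
$$

If $b\equiv0$, then $\alpha\neq0$ and $\beta=0$. Lemma 3 gives $w\le2$, so $a(n)=\alpha n$. This is the first assertion of the theorem.

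If $b\not\equiv0$, Lemma 1 gives $w=m$ and $\beta\ne0$. Suppose that $m\ge3$. Lemma 3 forces $\alpha^2=4\beta$. Then $\alpha\ne0$, so $m$ is even, and the middle term of (11) forces $m/2\le2$. We conclude that
$$
m=1,\qquad m=2,\qquad\text{or}\qquad m=4\ \text{ with }\ \alpha^2=4\beta\neq0 . \tag{12}
$$
From now on we assume $b\not\equiv0$.

**Degree one.** Here $h\star h^n=h^{n+1}+nK(h,h)h^{n-1}$. After rescaling, this is the recursion relation of $He_n$, which gives (a).

**Degree two.** Write $h=\frac12\sum_{\mu=1}^rz_\mu^2$ with independent linear forms $z_\mu$. Decompose the matrix $\Pi_1(z_\mu,z_\nu)$ as $\tilde K+\Omega$, where $\tilde K_{\mu\nu}=K(z_\mu,z_\nu)$ and $2\Omega_{\mu\nu}=[\hat z_\mu,\hat z_\nu]$. With $\Gamma=(\tilde K-\Omega)(\tilde K+\Omega)$, Eq. (3) gives
$$
\Pi_1(h,h^n)=nh^{n-1}z^T\tilde Kz,\qquad
\Pi_2(h,h^n)=\frac n2h^{n-1}\operatorname{tr}\Gamma+\frac{n(n-1)}2h^{n-2}z^T\Gamma z .
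$$
The pair is therefore admissible exactly when the symmetric matrices $\tilde K$ and $\Gamma$ are scalar. Equivalently, $\tilde K=\kappa I$ and $\Omega^2=\gamma^2I$ for some constants $\kappa,\gamma$. In that case
$$
a(n)=2\kappa n,\qquad b(n)=(\kappa^2-\gamma^2)\,n\,(n-1+r/2). \tag{13}
$$

If $\gamma=0$, rescale $h$ so that $\kappa=1$. Then (13) is the Laguerre recursion relation in the variable $x+r/2$, which gives (b).

If $\gamma\neq0$, the eigenspaces of the antisymmetric matrix $\Omega$ for $\gamma$ and $-\gamma$ are isotropic and dual to each other. Hence $r=2k$, and they have respective bases $e_j$ and $f_j$ with $e_i\cdot f_j=\delta_{ij}$. Put
$$
q_j'=f_j\cdot z,\qquad p_j'=(c/\gamma)\,e_j\cdot z .
$$
These are canonical pairs, they satisfy (2) with $s=-\kappa/\gamma$, and $h=(\gamma/c)\sum q_j'p_j'$. After rescaling, (13) becomes
$$
a(n)=-2csn,\qquad b(n)=c^2(s^2-1)\,n\,(n+k-1).
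$$
Thus $s\neq\pm1$, and (6) is the Meixner recursion relation in the variable stated in (c).

**Degree four.** By (12) we may rescale $h$ so that $\alpha=2$ and $\beta=1$. Since $b$ is a monic quartic with $b(0)=0$, we can choose $\lambda_1,\lambda_2,\lambda_3$ such that $b(n)=A(n-1)C(n)$, where
$$
A(n)=(n+\lambda_1+\lambda_2)(n+\lambda_1+\lambda_3),\qquad C(n)=n(n+\lambda_2+\lambda_3-1). \tag{14}
$$
Since $a$ has leading term $2n^2$ and $a(0)=0$, there is a constant $\kappa$ such that
$$
a(n)=A(n)+C(n)-A(0)+\kappa n .
$$
A second classical limit will show that $\kappa=0$.

Put $D=d/dn$. Let $\mathcal S$ be the algebra of formal sums $\sum s_{ij}n^iD^j$, where $j\ge0$ and $i\in\mathbf Z$ is bounded above. Give $n^iD^j$ the weight $2i-j$. Commutators lower the weight by $1$, and the associated graded algebra is $\mathbf C[\nu^{\pm1},\pi]$, where $\nu$ and $\pi$ are the symbols of $n$ and $D$.

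The element $e^{-D}A(n)$ is invertible in $\mathcal S$, and $ne^{-D}=e^{-D}(n+1)$. Hence
$$
N\mapsto n,\qquad T\mapsto-e^{-D}A(n)
$$
defines a homomorphism $\mathcal R\to\mathcal S$, and (9) holds for the images. The element $T^{-1}b(N)$ goes to $-e^DC(n)$, so that
$$
X\mapsto(1-e^{-D})A(n)+(1-e^{D})C(n)+\kappa n-A(0).
$$
Because $A-C$ has degree at most one, the part of highest weight has weight $2$. It gives
$$
\xi=\kappa\nu-\nu^2\pi^2,\qquad \delta\nu=-2\nu^2\pi,\qquad (\delta\nu)^2=4\nu^2(\kappa\nu-\xi).
$$
Lemma 3 now forces $\kappa=0$.

Put $z=x+\sigma$, and note that $A(0)=\sigma+\lambda_1^2$. Eq. (6) becomes
$$
zP_n=P_{n+1}+\big[A(n)+C(n)-\lambda_1^2\big]P_n+A(n-1)C(n)P_{n-1}. \tag{15}
$$
This is the recursion relation of $(-1)^nS_n(z;\lambda_1,\lambda_2,\lambda_3)$ [2, Sec. 9.3], which proves (d). An example is constructed in section V. ∎

We shall also need the difference equation of these polynomials [2, Sec. 9.3]. With $z=-u^2$ and $z_\pm=-(u\pm1)^2$, it states that
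$$
(Nf)(z)=\phi(u)\,[f(z_+)-f(z)]+\phi(-u)\,[f(z_-)-f(z)],\qquad
\phi(u)=\frac{\prod_j(u+\lambda_j)}{2u(2u+1)}. \tag{16}
$$

The theorem also determines the algebra carried by the polynomials. The ladder operators $J_+P_n=P_{n+1}$ and $J_-P_n=b(n)P_{n-1}$ obey
$$
[N,J_\pm]=\pm J_\pm,\qquad [J_-,J_+]=b(N+1)-b(N).
$$
For $m=1$ this is the oscillator algebra, and for $m=2$ it is the $su(1,1)$ algebra found in Ref. [5]. For $m=4$ the commutator is cubic in $N$. No other degree is possible.

## V. QUARTIC SOLUTIONS, ANGULAR MOMENTUM, AND FREUDENTHAL TRIPLE SYSTEMS

**Total angular momentum.** Consider $M$ particles in three dimensions. Take $K=0$ and
$$
\mathbf L=\sum_{j=1}^M\mathbf q_j\times\mathbf p_j,\qquad h=\mathbf L\cdot\mathbf L .
$$
By (3), $\Pi_2(\mathbf L,f)=c^2\sum_j(\partial_{\mathbf q_j}\times\partial_{\mathbf p_j})f$. Direct differentiation gives
$$
\sum_j(\partial_{\mathbf q_j}\times\partial_{\mathbf p_j})\,e^{\mathbf k\cdot\mathbf L}=\mathbf k\,(2M+\mathbf k\cdot\mathbf L)\,e^{\mathbf k\cdot\mathbf L}.
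$$
For a polynomial $f(\mathbf L)$ we therefore have $\Pi_2(\mathbf L,f)=c^2(2M+\mathbf L\cdot\nabla_{\mathbf L})\nabla_{\mathbf L}f$. The Poisson brackets of $L_i$ with $h^n$ and with $L_ih^n$ vanish. Hence
$$
L_i\star h^n=L_i\big[h^n-\hbar^2C(n)h^{n-1}\big],\qquad
\sum_iL_i\star(L_ih^n)=h^{n+1}-\hbar^2A(n)h^n,
$$
where $A(n)=(n+\frac32)(n+M)$ and $C(n)=n(n+M-\frac12)$.

These are the polynomials (14) for $(\lambda_1,\lambda_2,\lambda_3)=(\frac12,1,M-\frac12)$. Combining the two identities, we see that the operators $\{(-h/\hbar^2)^n\}_0$ satisfy (15) with $z=-\hat{\mathbf L}^2/\hbar^2-\frac14$. The pair is thus admissible, and
$$
\{(\mathbf L^2)^n\}_0=\hbar^{2n}\,S_n\!\left(-\frac{\hat{\mathbf L}^2}{\hbar^2}-\frac14;\ \frac12,\ 1,\ M-\frac12\right). \tag{17}
$$
In every state of total angular momentum $l$, the $n$-th Wigner moment of $\mathbf L^2$ is consequently
$$
\hbar^{2n}\,(\tfrac32)_n\,(M)_n\;{}_3F_2\big(-n,-l,l+1;\tfrac32,M;1\big).
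$$
For $n=M=1$ this is the familiar value $\hbar^2[l(l+1)+\frac32]$ [16]. The coefficient $b(n)$ is, up to normalization, one of the prehomogeneous $b$-functions of Ref. [13].

**Rigidity of the ordering.** Let $G=(\partial_i\partial_jh)$ be the Hessian matrix of an admissible quartic. By section II,
$$
0=\Pi_1(h,h)=\sum K_{ij}\,\partial_ih\,\partial_jh .
$$
If $\det G\not\equiv0$, the gradient map has dense image, and so $K=0$. Thus only the Weyl ordering is possible.

**One degree of freedom.** For $d=1$ we can now list all the pairs with $b\not\equiv0$. A binary quartic with $\det G\equiv0$ is the fourth power of a linear form $z$. Then $\Pi_1(h,h)=0$ gives $K(z,z)=0$, and hence $b\equiv0$.

Otherwise $K=0$, and (5) gives $c^2\det G=a(1)h$. The Hessian determinant of a binary quartic does not vanish at a simple root, so all the roots of $h$ are multiple. Thus $h$ is a multiple of $(q'p')^2$. This quartic is admissible, because the polynomials $P_{2n}$ of case (c) are even for $s=0$. It has $b\not\equiv0$ by (7).

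Up to scale and complex linear canonical transformations, the complete list for the $W_\infty$-algebra is therefore:

- $q$ and $q^2$, with $K(q,q)\ne0$;
- $qp$, with an $s$-ordering and $s\neq\pm1$;
- $(qp)^2$, with the Weyl ordering.

**Higher dimensions.** Let $\omega(u,w)=u^TJw$. A symmetric trilinear product $[\cdot,\cdot,\cdot]$ on $\mathbf C^{2d}$ is a *Freudenthal triple system* [17] if $\omega(u_1,[u_2,u_3,u_4])$ is a nonzero symmetric form and
$$
[[y,y,y],y,w]=\omega(w,y)\,[y,y,y]+\omega(w,[y,y,y])\,y . \tag{18}
$$
The best known example is the $56$-dimensional representation of $E_7$.

**Theorem 2.** *Let $(h,K)$ be admissible, with $m\geq3$, $b\not\equiv0$ and $\det G\not\equiv0$. Suppose that $h(p,-q)=\bar h(q,p)$, where the bar conjugates the coefficients. Then $m=4$ and $K=0$. Moreover, a constant multiple of the Hamiltonian vector field of $h$ equals $[y,y,y]$ for a Freudenthal triple system.*

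For real $h$, the condition $h(p,-q)=\bar h(q,p)$ says that $\{h\}_0$ commutes with the Fourier transform. It supplies positivity of the kind used in Refs. [11,18].

*Proof.* We already know that $m=4$ and $K=0$. Then $\Pi_k$ is proportional to $c^k$, so admissibility does not depend on $c$, and we may set $c=1$.

The map $(\theta f)(y)=\bar f(Jy)$ is now an antilinear automorphism of $\star$ that fixes $h$. For $f=\sum f_\mu y^\mu$, Eq. (3) gives
$$
(f\star\theta f)(0)=\sum_\mu\mu!\,|f_\mu|^2 . \tag{19}
$$
Since $\theta h=h$, the polynomials $a$ and $b$ are real. A real rescaling of $h$ therefore gives the normalization $\alpha=2$ of case (d). Complex conjugation permutes the $\lambda_j$, so $\sigma$ is real and $H=h+\sigma$ is fixed by $\theta$.

From (3) we also have the identity (compare Ref. [7])
$$
\Lambda f:=\sum J_{ij}\,y_i\star f\star y_j=(2E+2d)f .
$$
On the algebra generated by $H$, this operator is $8N+2d$. By (16), $(\Lambda f)(z)$ is a combination of $f(z)$, $f(z_+)$ and $f(z_-)$, with coefficients independent of $f$. The polynomial
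$$
R(z',z)=(z'-z)\big[(z'-z)^2+2(z'+z)+1\big]=\sum r_{kl}\,z'^kz^l
$$
vanishes at $z'=z,\ z_+,\ z_-$. Define
$$
Z_j=\sum r_{kl}\,H^{\star k}\star y_j\star H^{\star l}.
$$
For every $f$ in the algebra generated by $H$, it follows that
$$
\sum J_{ij}\,y_i\star f\star Z_j=\sum r_{kl}\,\Lambda(f\star H^{\star k})\star H^{\star l}=0 .
$$
Consequently $\sum J_{ij}Z_i\star Z_j=0$. Since $\theta Z_i=\sum_jJ_{ij}Z_j$, Eq. (19) gives $Z_i=0$ for all $i$.

Let $v=J\nabla h$, and let a dot denote differentiation along $v$. The leading term of $H\star f-f\star H$ is $-2\dot f$. The part of degree seven of $Z=0$ therefore reads
$$
\dddot y=-h\,v. \tag{20}
$$
Write $v=t(y,y,y)$ with $t$ symmetric and trilinear, and let $\Phi=JG$ be the Jacobian matrix of $v$. The coefficient of $n^2$ in $\Pi_2(h,h^n)=a(n)h^n$ gives $v^TGv=4h^2$. Applying $J\nabla$ to this identity yields
$$
6t(y,v,v)-2\Phi^2v=8hv .
$$
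Hence $\dddot y=6t(y,v,v)+\Phi^2v=3\Phi^2v+8hv$, and (20) becomes $\Phi^2v=-3hv$.

By homogeneity $\Phi y=3v$, so $\Phi(\Phi v+hy)=0$. As $\det\Phi\not\equiv0$, we conclude that
$$
\Phi v=-hy . \tag{21}
$$
Differentiate (21) in a direction $w$, using $dh(w)=\omega(v,w)$:
$$
6t(v,y,w)+\Phi^2w=-hw-\omega(v,w)\,y .
$$
Pair this with a vector $w'$ by means of $\omega$. The form $\omega(t(\cdot,\cdot,\cdot),\cdot)$ is symmetric, since it is one sixth of the fourth derivative of $h$. The forms $\omega(w,w')$ and $\omega(\Phi^2w,w')=-w^TGJGw'$ are antisymmetric. The part symmetric in $w,w'$ therefore gives
$$
12\,t(v,y,w)=\omega(w,y)\,v+\omega(w,v)\,y .
$$
This is (18) for the product $12t$. ∎

The hypothesis on the Hessian cannot be dropped. The quartic $\mathbf L^2$ satisfies all the other hypotheses. Along its flow, $\ddot{\mathbf q}_1$ is proportional to $\mathbf L\times(\mathbf L\times\mathbf q_1)$, which for $M\ge2$ is not parallel to $\mathbf q_1$. But (18) with $w=y$ would make $\ddot y$ parallel to $y$. So for $M\geq2$, Eq. (17) gives solutions that do not come from a Freudenthal triple system.

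## VI. CONCLUSION

(i) In any number of degrees of freedom and for any Gaussian ordering, the ordered powers of a homogeneous polynomial can be orthogonal polynomials in a single operator only in degrees one, two and four. The possible families are those of Hermite, Laguerre, Meixner (including Meixner–Pollaczek) and continuous dual Hahn.

(ii) The results of Refs. [5,7] have a converse: the Meixner family arises only from $\sum q_j'p_j'$ with an $s$-ordering. For the $W_\infty$-algebra itself, all the pairs $(h,K)$ that give orthogonal polynomials have been listed.

(iii) Theorem 1 identifies the family in degree four, but for $d>1$ it does not list all the quartics or all the triples $(\lambda_1,\lambda_2,\lambda_3)$ that occur. We do not know whether the reality condition in Theorem 2 is needed. Nor do we know whether $\mathbf L^2$ is the only quartic solution with $b\not\equiv0$ that has vanishing Hessian and depends on all the variables. Inhomogeneous $h$ have not been treated.
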